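\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\hh}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\one}{{\boldsymbol1}}
\newcommand{\half}{{\tfrac12}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\WE}{{:\!\exp(\tfrac12 b)\!:}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title{A Short Construction of ${\mathcal O}_\infty$ on Bose Fock Space}
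\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give an elementary proof of Binnenhei's implementability theorem
  for Bogoliubov endomorphisms of the canonical commutation relations.
  It rests on a closed formula for a Gaussian vacuum vector, and it
  also yields the normal form of the Cuntz algebra generators.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}
In the theory of superselection sectors \cite{DR}, the charge carried
by an endomorphism $\varrho$ of the observables is created by
isometries $\Psi_j$ which obey the relations of a Cuntz algebra
\cite{C} and reproduce $\varrho$:
\begin{equation}
  \label{CUNTZ}
  \Psi_j^*\Psi_k=\delta_{jk}\one,\qquad
  \sum_j\Psi_j\Psi_j^*=\one,\qquad
  \varrho(w)=\sum_j\Psi_jw\Psi_j^*
\end{equation}
(the sums converge strongly). Their closed span $H(\varrho)$ is then
called a Hilbert space of isometries implementing $\varrho$. Binnenhei
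\cite{B} settled the existence of such isometries on Bose Fock space
for the endomorphism $\varrho_V$ induced by a symplectic operator $V$
which need not be surjective. They exist exactly when the antilinear
part of $V$ is Hilbert--Schmidt, and $\dim H(\varrho_V)$ is $1$ or
$\infty$ \cite[Thm.~3.2]{B}. They can moreover be written down in Wick
ordered form \cite[Thm.~5.4]{B}. For surjective $V$ these results go
back to Shale \cite{S}, Berezin \cite{Be} and Ruijsenaars \cite{R}.

The proof of the criterion in \cite{B}, and again in \cite{B2},
combines the quasi--equivalence theorem of Araki and Yamagami
\cite{AY2}, an operator inequality of the same authors \cite{AY1}, the
corresponding theorem for the CAR algebra \cite{B0}, and duality for
the Weyl algebras of subspaces. The normal form is obtained separately,
from a spectral construction on the symplectic complement of $\ran V$
and from the results of \cite{R} on Wick ordered exponentials. Here we
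prove both theorems by one construction which uses none of these
tools. Shale's theorem is not assumed either. Only the textbook
properties of Fock space listed in Sect.~\ref{sec:BAS} are needed.

The criterion is proved in Sect.~\ref{sec:IMP}. Let $A$ and $B$ be the
linear and antilinear parts of $V$. One wants a symmetric antilinear
Hilbert--Schmidt operator $Z$ with $ZA=B$ and $\norm Z<1$. For
automorphisms this is $BA^{-1}$. In general the equation prescribes
$Z$ only on $\ran A$, and the extension of least Hilbert--Schmidt norm
may violate $\norm Z<1$ \cite[Sect.~4]{B}. Our main observation is that
the antilinear part of
$$-2(\one+VV^T)^{-1}$$
always works, and that this can be seen in a few lines. Then
$V=(\one+Z)A$, and the Gaussian vector of $Z$ provides a unitary $U$
with $\varrho_V(w)=U(w\otimes\one)U^*$. This gives all the relations
\eqref{CUNTZ} and the dimension at once. In Sect.~\ref{sec:CON} we
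read off the normal form from $U$.

The equation for $Z$ and the associated factorization of $V$ are taken
from \cite[Sect.~4]{B}, where they come after the criterion. Gaussian
vectors are the traditional means of implementing automorphisms
\cite{Be,R,Se}; see \cite{KB,Ro} for treatments close to ours. Our
proof of necessity adapts the usual argument with the transformed
vacuum from that setting.

\section{Notation and Basic Facts}
\label{sec:BAS}
Let $\hh$ be a separable complex Hilbert space, with inner product
antilinear in the first argument. The symmetric Fock space $\FF(\hh)$
has vacuum $\Omega$, and $\DD$ is the subspace of vectors $\xi$ with
only finitely many nonzero $n$--particle components $\xi_n$. Creation
and annihilation operators are taken on $\DD$. For an orthonormal basis
$(e_k)$ of $\hh$,
\begin{equation}
  \label{NUM}
  \norm{a^*(f)\xi_n}^2=\norm{a(f)\xi_n}^2+\norm f^2\norm{\xi_n}^2,
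  \qquad \sum_k\norm{a(e_k)\xi_n}^2=n\norm{\xi_n}^2.
\end{equation}
The exponential vectors $\eps(f)\equiv\bigoplus_nf^{\otimes n}/\sqrt{n!}$
are total, and the {\em Weyl operators} are the unitaries given by
\begin{equation}
  \label{WEYL}
  W(f)\eps(g)=e^{-\frac12\norm f^2-\ip fg}\eps(f+g).
\end{equation}
We use the following standard facts \cite[Sects.~19, 20]{P}. The $W(f)$
act irreducibly and satisfy $W(f)W(g)=e^{-i\IM\ip fg}W(f+g)$. For
$\phi\in\DD$, the derivative of $W(tf)\phi$ at $t=0$ is
$(a^*(f)-a(f))\phi$. Finally,
$\eps(f\oplus g)\mapsto\eps(f)\otimes\eps(g)$ identifies
$\FF(\hh\oplus\kk)$ with $\FF(\hh)\otimes\FF(\kk)$, and $W(f\oplus g)$
with $W(f)\otimes W(g)$.

We also regard $\hh$ as a real Hilbert space with inner product
$\RE\ip{\,\cdot\,}{\,\cdot\,}$. The real adjoint of $X$ is written
$X^T$, and $J$ is multiplication by $i$. A {\em Bogoliubov operator} is
a bounded real linear $V$ on $\hh$ which preserves
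$\IM\ip{\,\cdot\,}{\,\cdot\,}$, that is, $V^TJV=J$. Write $V=A+B$ with
$A$ linear and $B$ antilinear, and put $V'\equiv J^{-1}VJ=A-B$. Then
\begin{equation}
  \label{SYMP}
  V^TV'=\one,\qquad\text{and hence}\qquad
  \norm{Af}^2-\norm{Bf}^2=\norm f^2.
\end{equation}
So $V$ has a bounded left inverse, and $\ind V=0$ means that $V$ is
surjective. The {\em Bogoliubov endomorphism} $\varrho_V$ of the
C*--algebra generated by the Weyl operators is defined by
$\varrho_V(W(f))=W(Vf)$.

\begin{Rem}
  In the selfdual notation of \cite{B} one has $\hh=\KK_1$ and
  $w(k)=W(iP_1k)$ for $k\in\RE\KK$. Accordingly $A=V_{11}$ and
  $Bf=-V_{12}f^*$. Thus $B$ is Hilbert--Schmidt if and only if $V_{12}$,
  or equivalently $[P_1,V]$, is.
\end{Rem}

Isometries $\Psi_j$ satisfying \eqref{CUNTZ} for $\varrho_V$ are
{\em intertwiners}:
\begin{equation}
  \label{INT}
  \Psi W(f)=W(Af+Bf)\Psi.
\end{equation}
If $\Psi$ is any bounded intertwiner, then $\Psi_j^*\Psi$ is a scalar
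by irreducibility, and $\Psi=\sum_j\Psi_j(\Psi_j^*\Psi)$. Therefore
$H(\varrho_V)$, if it exists, is the space of all intertwiners, and its
dimension depends only on $V$.

Replace $f$ by $tf$ in \eqref{INT}, take matrix elements between
$\phi,\phi'\in\DD$, and differentiate at $t=0$. The parts which are
linear and antilinear in $f$ give
\begin{subequations}
  \label{DIFF}
  \begin{align}
    \ip\phi{\Psi a^*(f)\phi'}&=\ip{(a(Af)-a^*(Bf))\phi}{\Psi\phi'},
      \label{DIFF1}\\
    \ip\phi{\Psi a(f)\phi'}&=\ip{(a^*(Af)-a(Bf))\phi}{\Psi\phi'}.
      \label{DIFF2}
  \end{align}
\end{subequations}
This applies equally when $A$ and $B$ map another Hilbert space $\kk$
into $\hh$ and $\Psi$ maps $\FF(\kk)$ into $\FF(\hh)$.

\section{Implementability of Bogoliubov Endomorphisms}
\label{sec:IMP}
Let $\EE$ be the set of antilinear Hilbert--Schmidt operators $Z$ on
$\hh$ with $Z^T=Z$ and $\norm Z<1$. For antilinear $Z$, the condition
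$Z^T=Z$ says that $\ip f{Zg}=\ip g{Zf}$.

\begin{Lem}
  \label{lem:Z}
  Let $V=A+B$ be a Bogoliubov operator with $B$ Hilbert--Schmidt. Put
  $$G\equiv(\one+VV^T)^{-1},\qquad
  G'\equiv J^{-1}GJ=(\one+V'V'^T)^{-1}.$$
  Then $Z\equiv G'-G$ lies in $\EE$ and satisfies $ZA=B$.
\end{Lem}
\begin{proof}
  By \eqref{SYMP}, $(\one+VV^T)V'=V'+V=2A$. Thus $2GA=V'$, and
  conjugation by $J$ gives $2G'A=V$. Subtracting, we get $ZA=B$.

  Clearly $Z^T=Z$ and $J^{-1}ZJ=-Z$. Both $G$ and $G'$ lie between
  $\delta\one$ and $\one$, where $\delta=(1+\norm V^2)^{-1}$, so
  $\norm Z\le1-\delta$. Finally $Z=G'(VV^T-V'V'^T)G$ is
  Hilbert--Schmidt, because $V-V'=2B$ is.
\end{proof}

For $Z\in\EE$, the operator $M\equiv\one-Z^2$ is linear, positive and
boundedly invertible. Let $\hh_Z$ be the space $\hh$ with the equivalent
inner product
$$(u,u')\equiv\ip u{Mu'}=\ip u{u'}-\ip{Zu'}{Zu}.$$
Since $\ip u{Zu'}+\ip{Zu}{u'}$ is real, the real linear bijection
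$\one+Z$ from $\hh_Z$ onto $\hh$ is symplectic:
\begin{equation}
  \label{SZ}
  \IM\ip{u+Zu}{u'+Zu'}=\IM(u,u').
\end{equation}

\begin{Lem}
  \label{lem:U}
  For $Z\in\EE$ there is a unitary $U:\FF(\hh_Z)\to\FF(\hh)$ with
  $UW(u)=W(u+Zu)U$ for all $u\in\hh_Z$. With
  $\kappa\equiv(\det M)^{1/4}$, it is given by
  \begin{equation}
    \label{KER}
    \ip{\eps(g)}{U\eps(u)}=\kappa\exp\bigl(\half\ip g{Zg}+\ip g{Mu}
    -\half\ip{Zu}{Mu}\bigr).
  \end{equation}
\end{Lem}
\begin{proof}
  As a real operator, $Z$ is compact and symmetric, and $J$ exchanges
  its eigenspaces for $z$ and $-z$. Hence the complex space $\hh$ has
  an orthonormal basis with $Ze_k=z_ke_k$, $0\le z_k<1$ and
  $\sum z_k^2<\infty$. Define
  $$\zeta\equiv\kappa\sum_{(m_k)}\prod_k
  \frac{(z_k/2)^{m_k}}{m_k!}\,a^*(e_k)^{2m_k}\,\Omega,$$
  summing over the finitely supported sequences of nonnegative
  integers. The terms are orthogonal, and
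  $\sum_m\binom{2m}{m}(z/2)^{2m}=(1-z^2)^{-1/2}$. So $\zeta$ is a unit
  vector, and $\ip{\eps(g)}\zeta=\kappa\exp(\half\ip g{Zg})$. By
  \eqref{WEYL},
  \begin{align*}
    \ip{\eps(g)}{W(v)\zeta}
    &=\kappa\exp\bigl(-\half\norm v^2+\ip gv
      +\half\ip{g-v}{Z(g-v)}\bigr)\\
    &=\kappa\exp\bigl(\half\ip g{Zg}+\ip g{v-Zv}
      -\half\ip v{v-Zv}\bigr).
  \end{align*}
  For $v=u+Zu$ we have $v-Zv=Mu$. Therefore, if
  $$\eta(u)\equiv e^{\frac12(u,u)}W(u+Zu)\zeta,$$
  then $\ip{\eps(g)}{\eta(u)}$ equals the right side of \eqref{KER}.

  In particular, $\ip{\eps(g)}{\eta(\lambda u)}$ is an entire function
  of $\lambda$. Since the $\eps(g)$ are total and $\eta(\lambda u)$ is
  locally bounded, $F(\lambda)\equiv\ip\zeta{\eta(\lambda u)}$ is
  entire too. But $W(v)^*=W(-v)$ implies
  $\overline{F(\lambda)}=F(-\lambda)$. So $F$ and $\overline F$ are
  both entire, and $F$ is constant. The equation $F(1)=F(0)$ reads
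  $$\ip\zeta{W(u+Zu)\zeta}=e^{-\frac12(u,u)}=\ip\Omega{W(u)\Omega}.$$
  Together with \eqref{SZ} and the Weyl relations, this shows that
  $W(u)\Omega\mapsto W(u+Zu)\zeta$ extends to an isometry $U$ with
  $UW(u)=W(u+Zu)U$. Its range is invariant under all Weyl operators,
  because $\one+Z$ is onto. By irreducibility, $U$ is unitary. Formula
  \eqref{KER} holds since $U\eps(u)=\eta(u)$.
\end{proof}

\begin{Th}
  \label{th:IMP}
  Let $V=A+B$ be a Bogoliubov operator. Then $\varrho_V$ is implemented
  on $\FF(\hh)$ by a Hilbert space of isometries if and only if $B$ is
  Hilbert--Schmidt. In that case $\dim H(\varrho_V)=1$ if $\ind V=0$,
  and $\dim H(\varrho_V)=\infty$ if $\ind V\ne0$.
\end{Th}
\begin{proof}
  Let $\Psi$ be an isometric intertwiner, put $\xi\equiv\Psi\Omega$,
  and choose $n$ with $\xi_n\ne0$. In \eqref{DIFF2} take
  $\phi'=\Omega$ and let $\phi$ run through the $(n+1)$--particle
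  space. This gives $a^*(Bf)\xi_n=a(Af)\xi_{n+2}$, so by \eqref{NUM}
  $$\norm{\xi_n}\,\norm{Bf}\le\norm{a(Af)\xi_{n+2}},\qquad f\in\hh.$$
  The map $g\mapsto a(g)\xi_{n+2}$ is Hilbert--Schmidt, again by
  \eqref{NUM}, and $A$ is bounded. Hence $B$ is Hilbert--Schmidt.

  Conversely, let $B$ be Hilbert--Schmidt. Take any $Z\in\EE$ with
  $ZA=B$, for instance that of Lemma~\ref{lem:Z}. By \eqref{SYMP},
  $$V=(\one+Z)A,\qquad (Af,Af)=\norm{Af}^2-\norm{Bf}^2=\norm f^2.$$
  Thus $A$ is a linear isometry from $\hh$ into $\hh_Z$. Let $\nn$ be
  the orthogonal complement of its range in $\hh_Z$, and identify
  $\FF(\hh_Z)$ with $\FF(\hh)\otimes\FF(\nn)$ by
  $\eps(Af+u)=\eps(f)\otimes\eps(u)$. Then $W(Af)=W(f)\otimes\one$, and
  Lemma~\ref{lem:U} gives
  $$U(W(f)\otimes\one)U^*=W(Vf).$$
  For $\chi\in\FF(\nn)$ define an operator on $\FF(\hh)$ by
  \begin{equation}
    \label{PSI}
    \Psi(\chi)\phi\equiv U(\phi\otimes\chi).
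  \end{equation}
  Then $\Psi(\chi)^*\Psi(\chi')=\ip\chi{\chi'}\one$. If $(\chi_j)$ is
  an orthonormal basis of $\FF(\nn)$, then
  $$\sum_j\Psi(\chi_j)w\Psi(\chi_j)^*=U(w\otimes\one)U^*=\varrho_V(w)$$
  for every $w$ in the Weyl algebra, including $w=\one$. This is
  \eqref{CUNTZ}, and $\dim H(\varrho_V)=\dim\FF(\nn)$. The latter is
  $1$ if $\nn=\{0\}$ and $\infty$ otherwise. As $\one+Z$ is bijective,
  $\nn=\{0\}$ holds exactly when $V$ is surjective.
\end{proof}

\begin{Rem}
  Lemma~\ref{lem:Z} has classical relatives. For surjective $V$ one has
  $G'=\one-G$, and $Z$ is the familiar Cayley transform of $VV^T$
  (cf.~\cite[App.~A]{ILW}). In general, $Z$ is the antilinear part of
  $2(\one-G)=V(A^TV)^{-1}V^T$, which is Krein's smallest positive
  extension \cite{K} of the real linear map $Af\mapsto Vf$.
\end{Rem}

\section{Normal Form of the Implementers}
\label{sec:CON}
We now compute the operators \eqref{PSI}. Let $B$ be Hilbert--Schmidt,
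let $Z\in\EE$ be {\em any} solution of $ZA=B$, and keep the notation of
Sect.~\ref{sec:IMP}. Put $D\equiv MA=A-ZB$. With $a_j\equiv a(e_j)$ for
an orthonormal basis $(e_j)$ of $\hh$, consider the formal bilinear
expression
$$b\equiv\sum_{j,k}\Bigl(\ip{e_j}{Ze_k}\,a_j^*a_k^*
+2\ip{e_j}{(D-\one)e_k}\,a_j^*a_k-\ip{Be_j}{De_k}\,a_ja_k\Bigr).$$
A Wick ordered expression is evaluated between $\eps(g)$ and $\eps(f)$
by substituting $\ip g{e_j}$ for $a_j^*$ and $\ip{e_j}f$ for $a_j$, and
multiplying by $e^{\ip gf}$. Thus $\WE$ is the sesquilinear form on
algebraic symmetric tensors which is defined, degree by degree, by
\begin{equation}
  \label{WICK}
  \sum_{m,n}\frac{\ip{g^{\otimes m}}{\,\WE\,f^{\otimes n}}}{\sqrt{m!\,n!}}
  =\exp\bigl(\half\ip g{Zg}+\ip g{Df}-\half\ip{Bf}{Df}\bigr).
\end{equation}

\begin{Def}
  \label{def:PSI}
  Let $(u_j)$ be an orthonormal basis of $\nn\subset\hh_Z$. Let $\psi_j$
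  be the partial isometry in the polar decomposition of the closure of
  $a^*(u_j)-a(Zu_j)$ on $\FF(\hh)$. For each multi--index
  $\alpha=(\alpha_1\le\dots\le\alpha_l)$, $l\ge0$, set
  $$\Psi_\alpha\equiv\det(\one-Z^2)^{1/4}\,
  \psi_{\alpha_1}\dotsm\psi_{\alpha_l}\;\WE\,.$$
  Further let $\chi_\alpha\in\FF(\nn)$ be the unit vector obtained by
  normalizing $a^*(u_{\alpha_1})\dotsm a^*(u_{\alpha_l})\Omega$.
\end{Def}

To identify the $\psi_j$ we need a routine statement about domains.

\begin{Lem}
  \label{lem:DOM}
  For $u\in\hh_Z$, the closure of $c\equiv a^*(u)-a(Zu)$ on $\FF(\hh)$
  equals $U\overline{a^*(u)}U^*$, where the last creation operator acts
  on $\FF(\hh_Z)$.
\end{Lem}
\begin{proof}
  Let $c^+\equiv a(u)-a^*(Zu)$ on $\DD$. We first check that
  $(c^+)^*=\overline c$. The inclusion $\supset$ is clear. If $\xi$ lies
  in the domain of $(c^+)^*$, then $(c^+)^*\xi$ has the components
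  $a^*(u)\xi_{n-1}-a(Zu)\xi_{n+1}$. Let $\theta_m$ multiply the
  $n$--particle component by $\max(0,1-n/m)$. Then
  $\theta_m\xi\in\DD$, $\theta_m\xi\to\xi$, and
  $$\norm{c\,\theta_m\xi-\theta_m(c^+)^*\xi}
  \le m^{-1/2}(\norm u+\norm{Zu})\norm\xi\to0,$$
  because creation and annihilation operators of unit vectors have norm
  at most $\sqrt m$ between spaces of at most $m$ particles. So
  $(c^+)^*=\overline c$. The case $Z=0$ shows that
  $a(u)^*=\overline{a^*(u)}$ on any Fock space.

  Now apply \eqref{DIFF} to $U$, with $\one$ and $Z$ in place of $A$
  and $B$. Equation \eqref{DIFF1} gives
  $Ua^*(u)U^*\subset(c^+)^*=\overline c$, and \eqref{DIFF2} gives
  $c\subset Ua(u)^*U^*=U\overline{a^*(u)}U^*$. Taking closures, we
  obtain the claim.
\end{proof}

\begin{Th}
  \label{th:PSI}
  The form $\WE$ is that of a bounded operator, and
  $\Psi_\alpha=\Psi(\chi_\alpha)$ for all $\alpha$. In particular, the
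  $\Psi_\alpha$ are isometries on $\FF(\hh)$ which satisfy
  $$\Psi_\alpha^*\Psi_\beta=\delta_{\alpha\beta}\one,\qquad
  \sum_\alpha\Psi_\alpha\Psi_\alpha^*=\one,\qquad
  \varrho_V(w)=\sum_\alpha\Psi_\alpha w\Psi_\alpha^*$$
  for all $w$ in the Weyl algebra.
\end{Th}
\begin{proof}
  We have $\Psi(\Omega)\eps(f)=U\eps(Af)$. For $u=Af$ one has $Mu=Df$
  and $Zu=Bf$, so \eqref{KER} is $\kappa$ times the right side of
  \eqref{WICK}. Comparing degrees, we get $\Psi(\Omega)=\kappa\,\WE$.

  On $\FF(\hh)\otimes\FF(\nn)$, the closure of $a^*(u_j)$ is a shift
  with positive weights in the $j$th occupation number. Its isometric
  part is $\one\otimes s_j$, where $s_j$ acts on the orthonormal basis
  $(\chi_\alpha)$ by adjoining $j$ to $\alpha$. By Lemma~\ref{lem:DOM},
  $\psi_j=U(\one\otimes s_j)U^*$, so that
  $\psi_j\Psi(\chi)=\Psi(s_j\chi)$. Hence
  $$\Psi_\alpha=\Psi(s_{\alpha_1}\dotsm s_{\alpha_l}\Omega)
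  =\Psi(\chi_\alpha).$$
  The three relations were established in the proof of
  Theorem~\ref{th:IMP}.
\end{proof}

\begin{Cor}
  \label{cor:FOCK}
  The map $\Psi_\alpha\mapsto\chi_\alpha$ extends to a unitary from
  $H(\varrho_V)$ onto the symmetric Fock space $\FF(\nn)$. If
  $\ind V\ne0$, the $\Psi_\alpha$ generate ${\mathcal O}_\infty$.
\end{Cor}

\begin{Rem}
  The generators of \cite[Def.~5.3]{B} are built from one particular
  symmetric Hilbert--Schmidt operator $Z_V:\KK_1\to\KK_2$ with
  $\norm{Z_V}<1$ and $Z_VV_{11}=V_{21}$. Our results cover every such
  operator. Indeed, $Zu\equiv-(Z_Vu)^*$ defines an element of $\EE$
  with $ZA=B$ and $M=P_1+Z_V^\dagger Z_V$. The map $u\mapsto u+Z_Vu$ is
  an isometry from $\hh_Z$ onto $(\ran P_V,\gamma)$. It carries $A\hh$
  onto $V\KK_1$, and hence $\nn$ onto $P_V(\ker V^\dagger)$. The bases
  $(f_j)$ allowed in \cite{B} are therefore exactly those of the form
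  $f_j=u_j+Z_Vu_j$, and $\pi_{P_1}(f_j)=a^*(u_j)-a(Zu_j)$. Finally, the
  operator $H_V$ used there has the entries
  $$H_{12}g^*=Zg,\qquad H_{11}=D-\one,\qquad H_{21}={V_{12}}^*D,$$
  so that $b(H_V)=b$. Thus Theorem~\ref{th:PSI} and
  Corollary~\ref{cor:FOCK} contain \cite[Thm.~5.4, Cor.~5.5]{B}.
\end{Rem}

\end{document}
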